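\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Tiles without spectra in bounded dimension\\ over every prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $d$ such that, for every prime
$p$, the group $\F_p^d$ contains a translational tile without a spectrum.
Hence the tile-to-spectral implication fails in every finite abelian group
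of large enough rank.  We also give explicit examples in $\F_2^{11}$, in
$\F_3^8$, and in $\F_p^8$ for every prime $p\ge11$ with $p\equiv2\pmod3$,
and explicit examples of dimension $O(\log p)$ for all $p$.  The previous
elementary abelian examples, due to Fan and Kadir, lie in $\F_2^{13}$ and
$\F_3^9$.

There are two main tools.  A flag obstruction forces a common spectrum of
certain tiling complements to obey the rules of differentiation.  An entropy
obstruction exploits the fact that information inequalities are not closed
under duality.  No proof relies on a computer.
\end{abstract}

\noindent\textbf{Keywords:} Translational tiles, spectral sets, Fuglede's
conjecture, information inequalities.

\noindent\textbf{MSC (2020):} 20K01, 05B45, 43A25, 94A17.

\section{Introduction}

Fuglede conjectured in 1974 that a domain tiles Euclidean space by
translations if and only if it carries an orthogonal basis of
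exponentials~\cite{Fuglede}.  The same question can be asked in a finite
abelian group.  We write T--S for the assertion that tiles are spectral, and
S--T for its converse.

Finite groups are the source of the known Euclidean counterexamples.  Tao
disproved S--T~\cite{Tao}.  Kolountzakis and Matolcsi disproved
T--S~\cite{KM} by finding a tile whose complements have no common spectrum,
contrary to a conjecture of Lagarias and Wang~\cite{LW}, and then stacking
these complements in layers.  The dimension was lowered to three
in~\cite{FMM}, and a recent preprint of Zhang treats both directions in the
plane~\cite{Zhang}.

Over prime fields the two directions have had different histories.  S--T
fails in $\F_p^4$ for all odd $p$~\cite{FS,Mattheus}.  On the other hand,
T--S holds in $\F_p^3$~\cite{Aten}, and it was conjectured for all finite
abelian $p$-groups~\cite[Conjecture~1.3]{Malikiosis}.  Fan and
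Kadir~\cite{FK} refuted this conjecture with computer-certified examples in
$\Z_4^4\times\Z_2^2$, $\F_2^{13}$ and $\F_3^9$.  Let $d_p$ be the least $d$
for which T--S fails in $\F_p^d$.  Their theorem gives $d_2\le13$ and
$d_3\le9$, and Kadowaki has since proved $d_2\ge8$~\cite{Kadowaki}.  We know
of no earlier upper bound for $d_p$ when $p\ge5$.

Our main result lowers both bounds of~\cite{FK}, covers every prime, and
shows that the dimension need not grow with the prime.

\begin{theorem}\label{thm:main}
For an odd prime $p$, let $m(p)$ be the least prime not dividing $p-1$.
\begin{enumerate}
\item There is an explicit $128$-point tile without a spectrum in
$\F_2^{11}$.
\item For odd $p$, there is an explicit $p^{d-2}$-point tile without a
spectrum in $\F_p^d$, where $d=2m(p)+2$ if $p\notin\{5,7\}$ and $d=2m(p)+3$
otherwise.  In particular, $d_p\le8$ for $p=3$ and for all $p\ge11$ with
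$p\equiv2\pmod3$.
\item There is an absolute constant $d_*$ such that $d_p\le d_*$ for every
prime $p$.  Consequently, T--S fails in every finite abelian group that
cannot be generated by fewer than $d_*$ elements.
\end{enumerate}
\end{theorem}

Part~(2) gives dimension $8$ for half of the primes, and $m(p)=O(\log p)$ by
Chebyshev's estimate.  Since $m(p)$ is unbounded, part~(3) needs a different
construction.  The constant $d_*$ is effective but large, and we do not
compute it.

All our tiles are layered as in~\cite{KM,FK}, and the last step is always
the fiber--clique lemma of~\cite{FK}.  What is new is the choice of layers
and the way a common spectrum is excluded.  In part~(2), a common spectrum
would act as the derivative at some point of $\F_p^2$, which is incompatible
with the existence of a permutation polynomial having a critical point
there.  In part~(3), it would realize, approximately, the polymatroid dual
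of a prescribed entropy function.  Kaced~\cite{Kaced} discovered that such a
dual can violate the information inequality of~\cite{MMRV}; see
also~\cite{Csirmaz}.  We transfer his phenomenon to exact tilings, with
errors that are uniform in $p$.

Section~\ref{sec:prelim} fixes notation.  The two obstructions are set up in
Sections~\ref{sec:flag} and~\ref{sec:entropy}.  The three parts of
Theorem~\ref{thm:main} are proved in Sections~\ref{sec:binary},
\ref{sec:odd} and~\ref{sec:bounded}.

\section{Finite Fourier preliminaries}\label{sec:prelim}

\begin{definition}
Let $G$ be a finite abelian group.  We write $A\oplus C=G$ if addition is a
bijection $A\times C\to G$; then $A$ is a \emph{tile} and $C$ a
\emph{tiling complement}.  A \emph{spectrum} of $R\subset G$ is a set of
$|R|$ characters that are pairwise orthogonal on $R$.
\end{definition}

A tile without a spectrum in a subgroup of $G$ is also one in $G$, because
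tilings extend over cosets and spectra restrict to the subgroup.

From now on $H$ is a finite vector space over $\F_p$, and $V=H^*$.  With
$\zeta=\exp(2\pi\mathrm i/p)$, put
\[
 \widehat{\1_C}(f)=\sum_{c\in C}\zeta^{-f(c)}\qquad(C\subset H,\ f\in V).
\]
A set $\Lambda\subset V$ \emph{avoids} $U\subset V$ if no two distinct
points of $\Lambda$ differ by an element of $U$.  The following is the
fiber--clique lemma~\cite[Lemma~4.1]{FK}, whose proof we recall.

\begin{lemma}\label{lem:layers}
Suppose that $A\oplus C_y=H$ for all $y\in\F_p^l$, and put
\begin{equation}\label{eq:U}
 q=\frac{|H|}{|A|},\qquad
 U=\Bigl\{f\in V\setminus\{0\}:\sum_y\widehat{\1_{C_y}}(f)\ne0\Bigr\}.
\end{equation}
If no $q$-point subset of $V$ avoids $U$, then
$R=\bigcup_yC_y\times\{y\}$ is a tile of $H\times\F_p^l$ without a spectrum.
\end{lemma}

\begin{proof}
The set $A\times\{0\}$ is a complement of $R$.  A spectrum would have $qp^l$
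points, so $q$ of them would share their second coordinate.  Since
$\widehat{\1_R}(f,0)=\sum_y\widehat{\1_{C_y}}(f)$, their first coordinates
would avoid $U$.
\end{proof}

Let $|A|=p^k$, and regard the elements of $V$ as functions on $A$.

\begin{definition}
A \emph{frame} is a subspace $W=\spn{f_1,\dots,f_k}$ of $V$ such that
$(f_1,\dots,f_k)$ maps $A$ bijectively onto $\F_p^k$.
\end{definition}

For a frame $W$ we have $A\oplus W^\perp=H$ and
$\widehat{\1_{W^\perp}}=q\1_W$.  A $q$-point set $\Lambda$ avoids $W$ if and
only if $\Lambda\oplus W=V$.

In the explicit examples we start from $V$, given as a space of functions on
$\F_p^k$ \emph{modulo constants} that contains the coordinate functions.  We
then take $H=V^*$, and $A$ consists of the $p^k$ functionals
$f\mapsto f(\omega)-f(0)$, $\omega\in\F_p^k$.

\section{The flag obstruction}\label{sec:flag}

In this section $|A|=p^2$.  A \emph{flag} is a pair $(w,P)$, where $P$ is a
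subspace of $V$ containing $w$, and every element of $P$ is a function of
$w$ on $A$.  We call $v\in V$ \emph{transversal} to $w$ if $\spn{w,v}$ is a
frame; this implies $v\notin P$.  The first lemma merges many frames into a
single complement, which keeps the number of layers small.

\begin{lemma}\label{lem:flag-complement}
Let $(w,P)$ be a flag and write $P=\spn w\oplus P'$.  For each
$\xi\in(P')^*$ choose $b_\xi\in\F_p$ and $v_\xi$ transversal to $w$, and
define the \emph{piece}
\[
 C^\xi=\{c\in H:\ w(c)=0,\ \ v_\xi(c)=b_\xi,\ \
 f(c)=\xi(f)\text{ for all }f\in P'\}.
\]
Then $C=\bigcup_\xi C^\xi$ is a tiling complement of $A$.  The transform
$\widehat{\1_{C^\xi}}$ vanishes outside $P+\spn{v_\xi}$, and
\begin{equation}\label{eq:piece}
 \widehat{\1_{C^\xi}}(\alpha w+f+\gamma v_\xi)
 =\frac{q}{|P'|}\,\zeta^{-\xi(f)-\gamma b_\xi}\qquad(f\in P').
\end{equation}
\end{lemma}

\begin{proof}
The pieces are disjoint, and $C^\xi$ is a coset of $(P+\spn{v_\xi})^\perp$.
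This gives $|C|=q$ and the Fourier statements.  For $a\in A$ and
$c\in C^\xi$, the sum $a+c$ determines $w(a)$, hence $f(a)$ for all
$f\in P$, hence $\xi$.  It then determines $v_\xi(a)$, and so $a$.
\end{proof}

\begin{lemma}\label{lem:flag-period}
Let $(w,P)$ be a flag and let $v$ be transversal to $w$.  If a $q$-point set
$\Lambda$ avoids $\F_p^*w\cup(\F_p^*v+P)$, then $\Lambda\oplus\spn{w,v}=V$
and $\Lambda+P=\Lambda+\spn w$.
\end{lemma}

\begin{proof}
The first claim holds because $\Lambda$ avoids $\spn{w,v}$.  For
$\lambda\in\Lambda$ and $f\in P$, write
$\lambda+f=\lambda'+\alpha w+\gamma v$ with $\lambda'\in\Lambda$.  Then
$\lambda-\lambda'\in\gamma v+P$, so $\gamma=0$.
\end{proof}

\section{The entropy obstruction}\label{sec:entropy}

Let $|A|=p^k$.  Assume that $A$ has a frame, and that $\Lambda\oplus W=V$
for \emph{every} frame $W$.  Let $\lambda$ be uniformly distributed on
$\Lambda$, and let $\Ent$ denote Shannon entropy in base $p$.  For a
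subspace $Q\le V$ put
\begin{equation}\label{eq:r}
 r(Q)=\dim Q+\Ent(\lambda\bmod Q)-\Ent(\lambda).
\end{equation}

\begin{lemma}\label{lem:rank}
The function $r$ is increasing, $r(0)=0$, $r(V)=k$, and
\begin{equation}\label{eq:submodular}
 r(Q+Q')+r(Q\cap Q')\le r(Q)+r(Q').
\end{equation}
Suppose that $f_1,\dots,f_s$ is part of a basis of a frame.  Then
$r(\spn{f_1,\dots,f_s})=s$, and $r(Q)\le s$ whenever every element of $Q$ is
a function of $(f_1,\dots,f_s)$ on $A$.
\end{lemma}

\begin{proof}
If $Q\le Q'$, then
$\Ent(\lambda\bmod Q)\le\Ent(\lambda\bmod Q')+\dim(Q'/Q)$, so $r$ is
increasing.  The value $r(V)=k$ follows from $|\Lambda|=|V|/p^k$.  The
residues of $\lambda$ modulo $Q$ and $Q'$ together determine its residue
modulo $Q\cap Q'$, and each determines its residue modulo $Q+Q'$.  Thus
\eqref{eq:submodular} follows from the submodularity of entropy.

Let $W_1=\spn{f_1,\dots,f_s}$, and let $W_1\oplus W_2$ be a frame.  Since
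$\lambda\bmod W_1$ determines $\lambda$, we have $r(W_1)=s$.  Put
$P=Q+W_1$, and let $g\in P$ and $0\ne w\in W_2$.  Extend $w$ to a basis of
$W_2$.  As $g$ is a function of $(f_1,\dots,f_s)$, replacing $w$ by $w+g$
produces another frame.  Hence $w+g\notin\Lambda-\Lambda$.  It follows that
$P\cap W_2=0$ and that $\lambda\bmod(P+W_2)$ determines $\lambda\bmod P$.
Therefore $r(Q)\le r(P)=r(P+W_2)-(k-s)\le s$.
\end{proof}

For a function $\rho$ on the subsets of $[5]=\{1,\dots,5\}$, write
\[
 \rho(i;j|T)=\rho(T\cup\{i\})+\rho(T\cup\{j\})-\rho(T\cup\{i,j\})-\rho(T).
\]
Makarychev, Makarychev, Romashchenko and Vereshchagin~\cite{MMRV} proved
that the joint entropies $g(S)$, $S\subset[5]$, of any five random variables
with finite ranges satisfy
\begin{equation}\label{eq:mmrv}
 g(1;2|3)+g(2;3|1)+g(1;3|2)+g(2;3|4)+g(2;3|5)+g(4;5|\varnothing)
 \ge g(2;3|\varnothing).
\end{equation}
Following Kaced~\cite{Kaced}, we consider the dual expression
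\begin{align*}
 \Delta(\rho)={}&\rho(1;2|45)+\rho(2;3|45)+\rho(1;3|45)\\
 &+\rho(2;3|15)+\rho(2;3|14)+\rho(4;5|123)-\rho(2;3|145).
\end{align*}

\begin{lemma}\label{lem:dual}
Let $Q_1,\dots,Q_5$ be linearly independent subspaces of $V$, and put
$\rho(S)=r(\sum_{i\in S}Q_i)$.  Then $\Delta(\rho)\ge0$.
\end{lemma}

\begin{proof}
Write $V=Q_0\oplus\dots\oplus Q_5$ and
$\lambda=(\lambda_0,\dots,\lambda_5)$.  The function
$g(S)=\Ent((\lambda_i)_{i\in S}\mid\lambda_0)$ is an average of entropy
functions, so it satisfies~\eqref{eq:mmrv}.  By~\eqref{eq:r},
\[
 \rho(S)=\sum_{i\in S}\dim Q_i+g([5]\setminus S)-g([5]).
\]
Hence $\rho(i;j|T)=g(i;j|T')$, where $T'=[5]\setminus(T\cup\{i,j\})$, and
$\Delta(\rho)\ge0$ is exactly~\eqref{eq:mmrv}.
\end{proof}

That $\Delta$ can be negative on an entropy function is Kaced's theorem.  We
use the following instance, which is easy to check.

\begin{lemma}\label{lem:bits}
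Let $X_1,X_2,X_3$ be independent uniform bits, and put
\[
 (X_4,X_5)=\begin{cases}
 (*,*)&\text{if $X_1+X_2+X_3$ is odd},\\
 (X_1,*)&\text{if $X_1+X_2+X_3$ is even and $X_2=0$},\\
 (*,X_1)&\text{if $X_1+X_2+X_3$ is even and $X_2=1$}.
 \end{cases}
\]
Their entropy function $h$, in bits, satisfies
$\Delta(h)=\frac12\log_2\frac{27}{32}<0$.
\end{lemma}

\begin{proof}
Given $(X_4,X_5)$, the three bits are either constant or uniform on the odd
triples.  In both cases they are pairwise independent, so the first three
terms of $\Delta(h)$ vanish.  Also $h(4;5|123)=0$ and
$h(2;3|145)=\frac12$.  Given $(X_1,X_4)$, the pair $(X_2,X_3)$ is constant
if $X_4\ne*$.  Otherwise, with probability $\frac34$, it is uniform on three
points, and the mutual information is $\log_23-\frac43$.  The same holds for
$X_5$.  Thus $\Delta(h)=\frac32(\log_23-\frac43)-\frac12$.
\end{proof}

\section{A \texorpdfstring{$128$}{128}-point binary example}
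\label{sec:binary}

Let $(t,x,y,z)$ be coordinates on $\F_2^4$, and put
\[
 V_0=\spn{t,x,y,tx,ty,xy},\qquad V=V_0\oplus\spn{z,tz}.
\]
Thus $\dim V=8$ and $|A|=q=16$.  The space $V_0$ consists of the indicator
functions of the even subsets of $\F_2^3$, modulo complementation.  A nonzero
element of $V_0$ is therefore either a $4$-set, which we call
\emph{balanced}, or a \emph{pair}.

Put $Y=\spn{x,y,z}$, $Y_0=\spn{x,y}$, and $[\ell,\ell']=(1+t)\ell+t\ell'$
for $\ell,\ell'\in Y$.  Let $\phi_1,\dots,\phi_4$ be the automorphisms of
$Y$ that send $(x,y,z)$ to
\[
 (y,x+y,z),\qquad(x+y,x,z),\qquad(z,y,x),\qquad(x+z,y,z),
\]
respectively.  We use the eight frames
\begin{align*}
 W_{ab}&=\spn{x+at,\ y+bt,\ t+(x+at)(y+bt),\ z}&&(a,b\in\F_2),\\
 W_i&=\spn t+\{[\ell,\phi_i\ell]:\ell\in Y\}&&(1\le i\le4).
\end{align*}
The eight layers are their annihilators, with one change.  Let
$\varepsilon\in H$ be the vector dual to $z$ in the monomial basis.  In
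$W_{00}^\perp$, translate by $\varepsilon$ the two points that annihilate
$V_0$.  Call the resulting set $C'$.

\begin{proposition}\label{prop:binary}
These layers have the following properties.
\begin{enumerate}
\item $A\oplus C'=H$.
\item The set $U$ of~\eqref{eq:U} contains $z+V_0$, the nonzero elements of
the eight frames, and all balanced elements of $V_0$.
\item No $16$-point subset of $V$ avoids $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functions $x,y,t+xy$ vanish on $C'$.  So for $a\in A$ and
$c\in C'$, the sum $a+c$ determines $t(a),x(a),y(a)$, hence the values of
$V_0$ at $c$, hence $z(c)$, hence $a$.

(2) Moving the two points lowers the Fourier transform by $4$ on $z+V_0$
and does not change it elsewhere.  The sum in~\eqref{eq:U} is thus $16$
times the number of our frames containing $f$, minus $4\cdot\1_{z+V_0}(f)$.
It remains to see that each balanced $f\in V_0$ lies in one of the frames.
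If $f$ involves $xy$, then $f$ is $(x+at)(y+bt)$ plus a linear form, and
balance means that this form is outside $\spn{x+at,y+bt}$.  So
$f\in W_{ab}$.  Otherwise $f=t\in W_1$, or $f\in[\ell,\ell']+\spn t$ with
$\ell,\ell'\in Y_0\setminus\{0\}$.  In the latter case $f$ lies in some
$W_{ab}$ if $\ell=\ell'$, and in $W_1\cup W_2$ if $\ell\ne\ell'$.

(3) Suppose that $\Lambda$ has $16$ points and avoids $U$.  Since
$\Lambda\oplus W_{00}=V$, each of the two cosets of $V_0+\spn z$ contains
eight points of $\Lambda$.  These lie in one coset of $V_0$, because
$z+V_0\subset U$.  After one of them is translated to $0$, the other seven
are pairs, no two of which are disjoint.  So they are the seven pairs through
one point.  Hence both halves of $\Lambda$ are translates of
$E=\{\1_{\{0\}}+\1_{\{\omega\}}:\omega\in\F_2^3\}$, and
\[
 \Lambda-\Lambda\supset f+E+E\qquad\text{for some }f\notin V_0+\spn z.
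\]
The set $E+E$ consists of $0$ and all pairs.  Modulo $t$, it contains
$[\ell,0]$, $[0,\ell]$ and $xy+[\ell,\ell']$ for all $\ell,\ell'\in Y_0$.
Modulo $\spn{t,xy}$, the element $f$ equals $[\ell_0,z+\ell_1]$ or
$[z+\ell_1,\ell_0]$ with $\ell_0,\ell_1\in Y_0$.  Consequently, modulo $t$,
the set $f+E+E$ contains $[\ell,z+\ell_1]$ for all $\ell\in Y_0$, or it
contains $[z+\ell_1,\ell]$ for all $\ell\in Y_0$.

Now $\phi_3(z+\ell_1)\in Y_0$ for $\ell_1\in\{0,y\}$, and
$\phi_4(z+\ell_1)\in Y_0$ for $\ell_1\in\{x,x+y\}$.  Both maps are
involutions.  Taking $\ell=\phi_i(z+\ell_1)$ for the appropriate
$i\in\{3,4\}$, we find a nonzero element of $W_i$ in $\Lambda-\Lambda$.
This contradicts~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~(1)]
By Proposition~\ref{prop:binary}, Lemma~\ref{lem:layers} applies with $l=3$.
The tile lies in $\F_2^8\times\F_2^3$ and has $16\cdot8$ points.
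\end{proof}

\section{Polynomial examples for odd primes}\label{sec:odd}

Let $p$ be odd and $m=m(p)$.  Then $m=3$ for $p=3$, and $3\le m\le p-2$ for
$p\ge5$.  The map $x\mapsto x^m$ permutes $\F_p$.  With coordinates $(x,y)$
on $\F_p^2$, put
\[
 u_0=y,\qquad u_1=xy,\qquad u_i=x^iy+\tfrac12x^{2i}\quad(2\le i\le m-1),
\]
and define spaces of functions modulo constants by
\[
 P_x=\spn{x,x^2,\dots,x^m},\qquad
 V=P_x\oplus\spn{y^2,u_0,\dots,u_{m-1}},\qquad V_1=\spn{x,y}.
\]
For $p\ge5$ we have $\dim P_x=m$ and $\dim V=2m+1$.  For $p=3$ we have
$x^3=x$, so $\dim P_x=2$ and $\dim V=6$.

Let $\mathcal L$ be the set of the $2m-1$ functions
\[
 y,\quad y+x,\quad y-x,\qquad y+x^i+ax\quad(2\le i\le m-1,\ a\in\{0,1\}).
\]
For $w\in\mathcal L$ put $P_w=\spn{w,w^2}$.  The polynomial identity
\begin{equation}\label{eq:square}
 (y+x^i+ax)^2=y^2+2axy+a^2x^2+2u_i+2ax^{i+1}
\end{equation}
shows that $P_w\le V$, and that $P_x$ and the $P_w$ span $V$.  Each
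$(w,P_w)$ is a flag, and $x$ is transversal to $w$.

Let $\mathcal G$ be the set of monic polynomials $g=\sum g_ix^i$ with
$2\le\deg g\le m-1$ and no root in $\F_p$.  The function $v_g=\sum g_iu_i$
equals $g(x)y$ plus a function of $x$, so it is transversal to $x$.  Put
$T=|P_x|/p$.  Then $2\le|\mathcal G|\le T$: for $p=3$ both numbers are $3$,
and for $p\ge5$ it suffices to count polynomials with nonzero constant term.
Hence $T$ is a sum of $|\mathcal G|$ positive integers prime to $p$.  Indeed,
one of the lists $(1,\dots,1,T-|\mathcal G|+1)$ and
$(1,\dots,1,2,T-|\mathcal G|)$ will do.

Lemma~\ref{lem:flag-complement} now provides the following layers.
\begin{itemize}
\item[(a)] For each $w\in\mathcal L$, use the flag $(w,P_w)$ with
$P'=\spn{w^2}$, $v_\xi=x$, $b_0=1$, and $b_\xi=0$ for $\xi\ne0$.
\item[(b)] Use the flag $(x,P_x)$ with $b_\xi=0$, and let $v_\xi$ run through
the $v_g$, $g\in\mathcal G$, each taken a number of times prime to $p$.
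\item[(c)] If $p\ge5$, use the flag $(y,P_y)$ with $b_\xi=0$, and let $v_\xi$
run through the $p$ functions $(x-s)^m$, $s\in\F_p$.
\end{itemize}
Add copies of $V_1^\perp$ until the number of layers is a power of $p$, and
define $U$ by~\eqref{eq:U}.

\begin{lemma}\label{lem:support}
The set $U$ contains
\[
 \F_p^*w\cup(\F_p^*x+P_w)\ \ (w\in\mathcal L),\qquad
 \F_p^*v_g+P_x\ \ (g\in\mathcal G),\qquad (x-s)^m\ \ (s\in\F_p).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:piece}, the transform of layer~(a) for $w$ is supported on
$\spn{x,w,w^2}$.  Its value at $\gamma x+\alpha w+\beta w^2$ is
\[
 \frac qp(\zeta^{-\gamma}+p-1)\quad\text{if }\beta=0,\qquad
 \frac qp(\zeta^{-\gamma}-1)\quad\text{if }\beta\ne0.
\]
The first value has positive real part.  To decide which layers contribute
at $f$, we compare the coefficients of $y^2$, $y$ and $1$ in $f$, viewed as
functions of $x$.

Let $0\ne f\in\spn{x,w}$.  Each layer~(a) contributes $0$ or a number with
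positive real part, and the latter occurs for $w$.  Layer~(b) contributes $q$
if $f\in\spn x$, and $0$ otherwise.  Layer~(c) contributes $q$ if
$f\in\spn y$, and $0$ otherwise.  The copies of $V_1^\perp$ contribute $0$
or $q$.  So $f\in U$.

Let $f=\gamma x+\alpha w+\beta w^2$ with $\beta\gamma\ne0$, and write
$w=y+\varphi(x)$.  The coefficients $\beta$ of $y^2$ and
$2\beta\varphi+\alpha$ of $y$ determine $\varphi$, since $\varphi(0)=0$.  So
no other layer~(a) contributes.  Neither do~(b) and $V_1^\perp$.  Layer~(c)
could contribute only if $\varphi=0$ and $x\in\spn{(x-s)^m}$, which is false
for $p\ge5$.  So $f\in U$.

Let $f\in\F_p^*v_g+P_x$.  Then $f$ has no term $y^2$, and its coefficient of
$y$ is a nonzero multiple of the nonconstant function $g$.  Only the pieces
of~(b) with $v_\xi=v_g$ contribute.  Their number is prime to $p$, and a sum
of that many $p$th roots of unity is nonzero.

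Finally, let $f=(x-s)^m$.  If $p=3$, then $f=x$ in $V$, which has been
treated.  If $p\ge5$, then $f\in P_x\setminus\spn x$.  So the layers~(a) and
$V_1^\perp$ do not contribute, and the sum of~\eqref{eq:piece} over the
pieces of~(b) is zero.  Exactly one piece of~(c) contributes, because the
functions $(x-s)^m$ are pairwise nonproportional in $V$.
\end{proof}

\begin{proposition}\label{prop:odd}
No $q$-point subset of $V$ avoids $U$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda$ is such a set.  Lemmas~\ref{lem:flag-period}
and~\ref{lem:support} give
\begin{equation}\label{eq:periods}
 \Lambda\oplus V_1=V,\qquad
 \Lambda+P_w=\Lambda+\spn w\quad(w\in\mathcal L\cup\{x\}).
\end{equation}
Let $\Pi=\{f\in V:\Lambda+f=\Lambda\}$, a subspace of $V$.  For
$\omega=(x_0,y_0)$ and a polynomial $F$, put
\[
 F^\omega=F-\partial_xF(\omega)\,x-\partial_yF(\omega)\,y.
\]
Derivatives are taken formally, and only afterwards is $F^\omega$ regarded as
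a function modulo constants.  Put $S=\spn{x^2,xy,y^2}$, $V_2=V_1\oplus S$,
and $I_\omega=\{F^\omega:F\in S\}$.

\emph{Step 1: $I_\omega\le\Pi$ for some $\omega$.}
Define $\pi:V\to V_1$ by $f-\pi(f)\in\Lambda$.  By~\eqref{eq:periods},
\[
 \pi(f+\ell^2)-\pi(f)\in\spn\ell\qquad(f\in V,\ \ell\in\{x,y,y+x,y-x\}).
\]
For two distinct forms $\ell,\ell'$ in this list, the mixed second difference
of $\pi$ in the directions $\ell^2,\ell'^2$ lies in
$\spn\ell\cap\spn{\ell'}=0$.  Any three of the four squares span $S$.  Hence
$\pi(f+\ell^2)-\pi(f)$ is constant on each coset of $S$, and so $\pi$ is
affine on each such coset.

Fix $\lambda\in\Lambda$, and let $D:S\to V_1$ be the linear part of $\pi$ on
$\lambda+S$.  It satisfies $D(\ell^2)\in\spn\ell$ for the four forms.  Write
$D(x^2)=2x_0x$ and $D(y^2)=2y_0y$.  The relation
$(y+x)^2+(y-x)^2=2x^2+2y^2$ forces
$D((y\pm x)^2)=2(y_0\pm x_0)(y\pm x)$.  Thus $F-DF=F^\omega$ for $F\in S$,
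and
\[
 \Lambda\cap(\lambda+V_2)=\lambda+I_\omega.
\]
So a point $\omega$ is attached to each coset of $V_2$.  If
$\omega\ne\omega'$, then $F^\omega-F^{\omega'}$ runs over $V_1$ as $F$ runs
over $S$, whence $I_\omega+I_{\omega'}=V_2$.  As $\Lambda$ avoids $U$, two
cosets that differ by an element of $U$ must therefore carry the same point.
By Lemma~\ref{lem:support}, $U$ spans $V$.  Hence all cosets carry the same
$\omega=(x_0,y_0)$.

\emph{Step 2: for $2\le i\le m$,}
\begin{equation}\label{eq:induction}
 (x^j)^\omega\in\Pi\quad(1\le j\le i),\qquad
 u_j^\omega\in\Pi\quad(0\le j<i).
\end{equation}
The case $i=2$ is Step~1.  Assume~\eqref{eq:induction} for some $i<m$.  Given
$\lambda\in\Lambda$, choose $\gamma,\delta\in\F_p$ with
$\lambda+u_i^\omega+\gamma x+\delta y\in\Lambda$.  Suppose that
$\delta\ne0$, and consider
\[
 g=(x-x_0)^i+\alpha(x-x_0)+\delta\qquad(\alpha\in\F_p).
\]
The point $x_0$ is never a root, and each other point is a root for exactly
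one $\alpha$.  So $g\in\mathcal G$ for some $\alpha$.  Since $g(x_0)=\delta$,
the induction hypothesis gives
\[
 v_g\in v_g^\omega+\delta y+\spn x\subset u_i^\omega+\delta y+\spn x+\Pi.
\]
Hence $\Lambda-\Lambda$ meets $v_g+\spn x\subset U$, which is impossible.
Thus $\delta=0$ for every $\lambda$, and $\Lambda+\spn x$ is invariant under
translation by $u_i^\omega$.  By~\eqref{eq:periods}, it is also invariant
under translation by $(x^{i+1})^\omega\in P_x$.  For $a\in\{0,1\}$ we obtain
\begin{equation}\label{eq:first}
 \Lambda+f_a\subset\Lambda+\spn x,\qquad
 \text{where }f_a=2u_i^\omega+2a(x^{i+1})^\omega.
\end{equation}

Now let $w=y+x^i+ax$ and $\ell=w-w^\omega\in y+\spn x$.  We have
$w^\omega=(x^i)^\omega\in\Pi$, so $\Lambda+\spn w=\Lambda+\spn\ell$.
By~\eqref{eq:periods}, this set is invariant under translation by
$(w^2)^\omega=w^2-2w(\omega)\ell$.  By~\eqref{eq:square} and Step~1,
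$(w^2)^\omega\in f_a+\Pi$.  Hence
\begin{equation}\label{eq:second}
 \Lambda+f_a\subset\Lambda+\spn\ell.
\end{equation}
Since $\Lambda\oplus V_1=V$ and $\spn x\cap\spn\ell=0$, the inclusions
\eqref{eq:first} and~\eqref{eq:second} give $f_a\in\Pi$.  Taking $a=0$ and
$a=1$ proves~\eqref{eq:induction} for $i+1$.

\emph{Step 3.}
The polynomial $F=(x-x_0)^m$ satisfies $F^\omega=F$.  So $F\in\Pi$ by
Step~2.  But $F\in U$ by Lemma~\ref{lem:support}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~(2)]
The list (a)--(c) has $6$ layers if $p=3$, and $2m+1$ layers otherwise.  If
$p\ge11$, there are at least four units modulo $p-1$.  They are symmetric
under negation, so one lies strictly between $1$ and $(p-1)/2$, and
$2m+1\le p$.  We may thus take $l=1$ in Lemma~\ref{lem:layers} for
$p\ge11$.  For $p=3,5,7$ there are $6,7,11$ layers, and we take $l=2$.  By
Proposition~\ref{prop:odd} we obtain a tile without a spectrum in dimension
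$\dim V+l$, with a complement of size $p^2$.
\end{proof}

\section{Examples in bounded dimension}\label{sec:bounded}

We shall construct $A$ so that the function $r$ of~\eqref{eq:r} is forced to
approximate a multiple of the function $h$ of Lemma~\ref{lem:bits}.  Frames
require exact equidistribution, so we begin with a rounding lemma.  A map
from a finite set to a finite set is \emph{$\delta$-uniform} if the size of
every fiber is within a factor $1\pm\delta$ of the average, and
\emph{uniform} if all fibers have the same size.

\begin{lemma}\label{lem:round}
Let $|\Omega|$ be a power of $p$, let $e\ge1$ be an integer, and put
$\delta=p^{-e}$.  Let $L:\Omega\to\F_p^J$ be $\delta$-uniform, where
$(2J+1)\delta\le1$, and suppose that all its fibers have size divisible by
$p^{J+e+1}$.  Then there are a map $c:\Omega\to\F_p^J$ and a uniform map
$u:\Omega\to\F_p^{e+1}$ such that $L+c$ is uniform and $c$ is a function
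of~$u$.
\end{lemma}

\begin{proof}
Let $\varepsilon_1,\dots,\varepsilon_J$ be the standard basis, and put
\[
 N_0(s)=|L^{-1}(s)|,\qquad
 N_i(s)=\frac1p\sum_{t\in\F_p}N_{i-1}(s-t\varepsilon_i).
\]
Then $N_J$ is the constant $B=|\Omega|p^{-J}$.  Every $N_i(s)$ is a multiple
of $p^{e+1}$ in the interval $[(1-\delta)B,(1+\delta)B]$.  Hence
\[
 n_i(s)=\frac{N_{i-1}(s)-(1-\delta)B}{p}
\]
is an integer between $0$ and $2\delta B/p$.  For all $s$, $i$ and
$t\in\F_p^*$, set $c=t\varepsilon_i$ on $n_i(s)$ points of $L^{-1}(s)$.
These sets can be chosen disjoint, since
$2J\delta B\le(1-\delta)B\le N_0(s)$.  Set $c=0$ elsewhere.  The fiber of
$L+c$ over $s$ has size
\[
 N_0(s)+\sum_{i}\sum_{t\in\F_p}\bigl(n_i(s-t\varepsilon_i)-n_i(s)\bigr)
 =N_0(s)+\sum_i\bigl(N_i(s)-N_{i-1}(s)\bigr)=B.
\]
Each nonzero value of $c$ is taken $\sum_sn_i(s)=|\Omega|p^{-e-1}$ times.  So
the fibers of $c$ can be cut into $p^{e+1}$ blocks of equal size, and these
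define $u$.
\end{proof}

\begin{proposition}\label{prop:bounded}
There is an absolute constant $n_*$ with the following property.  For every
prime $p$ there are $n\le n_*$ and a set $A\subset H=\F_p^n$ that has a
frame, such that no $\Lambda\subset V$ satisfies $\Lambda\oplus W=V$ for all
frames $W$.
\end{proposition}

\begin{proof}
Let $K$ be a large integer, and put $e=\lceil\sqrt K\rceil$ and
$N=K\lceil\log_2p\rceil$.  All implied constants, and all lower bounds
imposed on $K$, are independent of $p$.  The letter $S$ denotes a subset of
$[5]$.

\emph{Step 1: amplification.}
We pass to a type class, as in~\cite{CY}.  Let $\mathcal T$ be the set of
sequences of length $8N$ in which each of the eight outcomes of
Lemma~\ref{lem:bits} occurs $N$ times.  For a sequence in $\mathcal T$, let
$Y_i$ be the corresponding sequence of values of $X_i$, and put
$Y_S=(Y_i)_{i\in S}$.  The symmetric group permutes $\mathcal T$
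transitively, so $Y_S$ is uniform on its range.  Write the size of this
range, a multinomial coefficient, as $p^{\mu(S)}$.  Stirling's formula gives
\begin{equation}\label{eq:stirling}
 \mu(S)=\kappa\,h(S)+O(\log K),\qquad
 \kappa=\frac{8N}{\log_2p}\in[8K,16K].
\end{equation}

\emph{Step 2: maps for the lower bounds.}
Let $i\in S$, and put $S'=\{i'\in S:i'<i\}$.  Given any value of $Y_{S'}$,
the variable $Y_i$ is uniform on $p^\nu$ values, where
$\nu=\mu(S'\cup\{i\})-\mu(S')$.  Put
$J_{S,i}=\max(0,\lfloor\nu\rfloor-5e)$, and choose a uniformly random map
$\psi_{S,i}$ from the range of $Y_i$ to $\F_p^{J_{S,i}}$.

Suppose that $J_{S,i}>0$.  Fix a value of $Y_{S'}$ and a point of
$\F_p^{J_{S,i}}$.  The expected number of preimages of this point among the
$p^\nu$ values is at least $p^{5e}$.  By Chernoff's bound, a relative
deviation greater than $p^{-2e}$ has probability at most $2\exp(-p^e/3)$.
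There are at most $|\mathcal T|\le p^{48K}$ choices to consider.  So, for
large $K$, we can fix $\psi_{S,i}$ such that $\psi_{S,i}(Y_i)$ is
$p^{-2e}$-uniform on every fiber of $Y_{S'}$.  It follows that all fibers of
\[
 L_S=(\psi_{S,i}(Y_i))_{i\in S}:\mathcal T\to\F_p^{J_S},\qquad
 \mu(S)-25e-5\le J_S\le\mu(S),
\]
are within a factor $(1\pm p^{-2e})^5$ of the average.

Put $j=\lceil\mu([5])\rceil+2e$, and choose a map $\F_p^j\to\mathcal T$ whose
fibers differ in size by at most one.  It is $p^{-2e}$-uniform.  From now on
we regard $Y_i$ and $L_S$ as functions of $\omega\in\F_p^j$.  Then $L_S$ is
$p^{-e}$-uniform, and every fiber of $Y_S$ has at least $p^{j-\mu(S)-1}$
points.

\emph{Step 3: maps for the upper bounds.}
We use approximate conditional copies of $\omega$, in the spirit
of~\cite{ZY}.  Let
\[
 \Omega=\F_p^j\times\F_p^{j+2e}\times\F_p^{2j+e+1},
\]
with points $(\omega,\eta,\eta')$.  Thus $|\Omega|=p^k$ with $k=O(K)$.
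Identify $\eta$ with an integer in $[0,p^{j+2e})$.  Let $\theta_S$ be a
permutation of $\F_p^j$ whose cycles are the fibers of $Y_S$, and put
$\omega_S=\theta_S^\eta(\omega)$.  Then $(\omega_S,\eta,\eta')$ is a
bijection of $\Omega$, and $Y_S(\omega_S)=Y_S(\omega)$.  For fixed $\omega$,
the map $\eta\mapsto\omega_S$ is $p^{-2e}$-uniform onto the cycle of
$\omega$.

Put $s_S=\max(0,\lfloor j-\mu(S)\rfloor-2e-1)$.  Choose
$\chi_S:\F_p^j\to\F_p^{s_S}$ so that its values are distributed as evenly as
possible on each fiber of $Y_S$.  It is $p^{-2e}$-uniform on each fiber.
Hence
\[
 L'_S=(\omega,\chi_S(\omega_S)):\Omega\to\F_p^{j+s_S}
\]
is $p^{-e}$-uniform.

\emph{Step 4: the set $A$.}
Each of the maps $L=L_S$ and $L=L'_S$ has at most $2j$ coordinates and does
not depend on $\eta'$.  For large $K$ we have $4j+1\le2^e$.  So
Lemma~\ref{lem:round} applies to $L$ on $\Omega$, and gives maps $c_L,u_L$.
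Any uniform map $\Omega\to\F_p^s$ can be completed to a bijection
$\Omega\to\F_p^k$ by adding $k-s$ coordinates.  Make a list of all
coordinates of the following maps:
\begin{itemize}
\item $\omega$, $\eta$, $\eta'$, and all $\omega_S$, $\chi_S(\omega_S)$ and
$\psi_{S,i}(Y_i)$;
\item for each $L$, the maps $c_L$ and $u_L$, a completion of $L+c_L$, and a
completion of $u_L$.
\end{itemize}
The list has $n=O(K)$ entries.  It defines an injection
$\Omega\to H=\F_p^n$, and we let $A$ be the image.  The entries of the list
are thereby identified with the standard basis of $V$, even if they are
linearly dependent as functions.  We write $\spn L$ for the span in $V$ of
the coordinates of $L$, and similarly for other maps.  The coordinates of
each of $\omega$, $\omega_S$, $L+c_L$ and $u_L$ are part of a basis of a
frame.

\emph{Step 5: the contradiction.}
Suppose that $\Lambda\oplus W=V$ for all frames $W$, and define $r$
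by~\eqref{eq:r}.  If $L$ is one of the above maps and has $J$ coordinates,
Lemma~\ref{lem:rank} gives
\begin{equation}\label{eq:lower}
 r(\spn L)\ge r(\spn{L+c_L})-r(\spn{c_L})\ge J-e-1.
\end{equation}
Let $Q_i$ be the sum of the spaces $\spn{\psi_{S,i}(Y_i)}$ over all
$S\ni i$.  These five spaces are linearly independent.  Put
$Q_S=\sum_{i\in S}Q_i$ and $\rho(S)=r(Q_S)$.  Since $\spn{L_S}\le Q_S$,
\eqref{eq:lower} gives $\rho(S)\ge\mu(S)-O(e)$.

For the reverse inequality, put $P=Q_S+\spn\omega$ and
$P'=Q_S+\spn{\chi_S(\omega_S)}$.  The elements of $Q_S$ are functions of
$Y_S$.  So those of $P$ are functions of $\omega$, and those of $P'$ are
functions of $\omega_S$.  By Lemma~\ref{lem:rank}, $r(P)\le j$ and
$r(P')\le j$.  As $Q_S\le P\cap P'$ and $\spn{L'_S}\le P+P'$, the
inequalities~\eqref{eq:submodular} and~\eqref{eq:lower} yield
\[
 \rho(S)\le r(P)+r(P')-r(P+P')\le2j-(j+s_S-e-1)\le\mu(S)+3e+3.
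\]
With~\eqref{eq:stirling}, this shows that $\rho(S)=\kappa h(S)+O(\sqrt K)$
for all $S$.  Lemmas~\ref{lem:dual} and~\ref{lem:bits} now give
\[
 0\le\Delta(\rho)\le-4K\log_2\tfrac{32}{27}+O(\sqrt K).
\]
This is false once $K$ exceeds an absolute constant.  Fixing such a $K$
bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~(3)]
Take $A\subset\F_p^n$ from Proposition~\ref{prop:bounded}.  It has at most
$p^{n^2}$ frames.  Use their annihilators, each at least once, as $p^{n^2}$
layers.  Their Fourier transforms are nonnegative, so $U\cup\{0\}$ is the
union of all frames, and no $q$-point set avoids $U$.
Lemma~\ref{lem:layers} gives $d_p\le n_*+n_*^2=:d_*$.  Finally, a finite
abelian group that needs at least $d_*$ generators contains $\F_p^{d_*}$ for
some prime $p$.
\end{proof}

\section{Concluding remarks}

We now have $8\le d_2\le11$, $4\le d_3\le8$, and $4\le d_p\le d_*$ for all
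$p$.  None of the upper bounds is claimed to be sharp.  The group
$\Z_4^4\times\Z_2^2$ of~\cite{FK} is still smaller than our binary one.  In
another respect the explicit examples are extremal.  A tile of $\F_p^d$ with
$p^{d-1}$ points is spectral~\cite{Aten}, and so is a tile of $\F_2^d$ with
at least $2^{d-3}$ points~\cite{Kadowaki}.  Thus the tiles in parts~(1)
and~(2) have the greatest possible density.

Two questions remain open here.  The first is whether T--S can fail in
$\F_p^4$.  The second is whether a small explicit dimension works for all
primes.  The method of Section~\ref{sec:odd} depends on a permutation
polynomial of low degree with a critical point in $\F_p$, and it becomes
expensive when $p-1$ is divisible by all small primes.

\end{document}
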